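\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nb}{\mathcal{N}}

\title{Projective planes, median eigenvalues and average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every integer $d\ge75$, the median eigenvalues of a graph with \emph{average} degree at most $d$ have absolute value at most $\sqrt{d-1}$. Incidence graphs of projective planes of order $d-1$ attain this bound. Acharya, Jiang and Zhang proved it for \emph{maximum} degree $d\ge75$, and conjectured it for every real average degree $d\ge2$. We show that their conjecture is false for $84/17\le d<5$, and that it can fail only when $d$ lies within $O(d^{-1/2})$ below an integer. For maximum degree, where the conjecture is due to Mohar, we obtain all $d\ge45$.

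The proofs rest on a sharp bound for the energy of sparse graphs. For every integer $d\ge3$ and every real $d\ge5$, a graph with average degree at most $d$ has energy per vertex at most $\sqrt{d-1}+1/(d+\sqrt{d-1})$. Equality holds exactly for disjoint unions of incidence graphs of projective planes of order $d-1$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $N\ge1$ vertices, not necessarily connected. Its adjacency matrix $\A$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_N$, and its average degree is $2|E|/N$. We study the \emph{HL-index} and the \emph{energy} of $G$,
\[
R(G):=\max\big\{|\lambda_{\lfloor (N+1)/2\rfloor}|,\,|\lambda_{\lceil (N+1)/2\rceil}|\big\},
\qquad
\E(G):=\sum_{i=1}^N|\lambda_i| .
\]
Both come from H\"uckel's molecular orbital theory \cite{FP,McClelland}. Together with the spectral gap from $0$, they form the chain
\[
\min_i|\lambda_i|\le R(G)\le \E(G)/N,
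\]
in which the second inequality is from \cite{LLSG}.

Each of the three quantities has been studied for maximum degree $d\ge3$. Guo and Zhang \cite{GZ}, building on work of Mohar and Tayfeh-Rezaie \cite{MT}, showed that the gap is at most $\sqrt{d-1}$ and that only projective planes attain this value. They pointed out that this is a weak form of Mohar's conjecture \cite{Mohar} that $R(G)\le\sqrt{d-1}$. Mohar proved the case $d=3$, which was sharpened in \cite{AJJ}. Acharya, Jiang and Zhang \cite{AJZ} proved the conjecture for $d\ge75$, for $d-1$ a square, and for triangle-free graphs. They also extended the sharp energy bound of van Dam, Haemers and Koolen \cite{DHK} from regular graphs to graphs of bounded maximum degree.

Much less is known when only the number of edges is given. For average degree at most $d$, McClelland's inequality \cite{McClelland} gives $R(G)\le\E(G)/N\le\sqrt d$. Acharya, Jiang and Zhang conjectured that
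\begin{equation}\label{eq:conj}
R(G)\le\sqrt{d-1}\quad\text{for every graph $G$ with average degree at most $d$}
\end{equation}
holds for all real $d\ge2$, and they proved this when $d-1$ is the square of an integer.

Our main finding is that {\sl projective planes remain extremal for the HL-index and for the energy when the individual degrees are unrestricted}.

\begin{theorem}\label{th:median}
Let $d\ge75$ be an integer. Every graph $G$ with \textbf{average} degree at most $d$ satisfies
\[
R(G)\le\sqrt{d-1}.
\]
If $G$ has maximum degree at most $d$, it is enough to assume that the integer $d$ is at least $45$. The bound is attained whenever a projective plane of order $d-1$ exists.
\end{theorem}

For real $d$, conjecture \eqref{eq:conj} is false. However, it can only fail just below an integer.

\begin{theorem}\label{th:real}
There is an absolute constant $C_0$ such that \eqref{eq:conj} holds for every real $d\ge2$ for which the interval $(d,\,d+C_0/\sqrt d\,]$ contains no integer. On the other hand, \eqref{eq:conj} fails for $84/17\le d<5$.
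\end{theorem}

Both results use the following sharp form of McClelland's inequality, which does not need $d$ to be large.

\begin{theorem}\label{th:energy}
Let $d\ge3$ be an integer, or let $d\ge5$ be real. Every graph $G$ with \textbf{average} degree at most $d$ satisfies
\[
\frac{\E(G)}{N}\le\sqrt{d-1}+\frac{1}{d+\sqrt{d-1}} .
\]
Equality holds if and only if each component of $G$ is the incidence graph of a projective plane of order $d-1$.
\end{theorem}

When $d-1$ is a prime power, Theorem \ref{th:energy} determines the largest energy per vertex at average degree $d$. By comparison, the Koolen--Moulton bound \cite{KM}, which is sharp for certain dense graphs, tends to McClelland's value $\sqrt d$ per vertex when $d$ is fixed and $N\to\infty$.

The arguments for maximum degree in \cite{DHK,AJZ}, and the refinement in \cite{CWZ}, use quartic polynomials that have the correct sign only on $[-d,d]$. A graph of average degree $d$ can have arbitrarily large eigenvalues, and a single one can invalidate such an estimate. We replace the polynomials by test matrices built from weighted paths of length two.

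Section \ref{sec:main} states the two stability estimates behind our results. Section \ref{sec:proof} contains the proofs, apart from two one-variable inequalities that are checked in the Appendix. Section \ref{sec:discuss} records what remains open, including $36$ small cases of Mohar's conjecture.

\section{Preliminaries and main results}\label{sec:main}

We write $\Nb(v)$ for the neighborhood of a vertex $v$, and $m_{uv}:=|\Nb(u)\cap\Nb(v)|$. For symmetric matrices, $\X\preceq\Y$ means that $\Y-\X$ is positive semidefinite. Logarithms are natural. Given a real number $d\ge3$, we put
\[
r:=\sqrt{d-1},\qquad s:=d+r,\qquad K:=d^2-d+1=s(d-r),\qquad \tau:=\frac rs,\qquad e_d:=r+\frac1s .
\]
Thus $1-\tau=d/s$ and $1-2\tau=(d-r)/s$. Moreover, $\tau<1/3$, and $\tau$ decreases with $d$.

\subsection{Finite projective planes and their energy}

A projective plane of order $d-1\ge2$ has $K$ points and $K$ lines, with $d$ points on each line and $d$ lines through each point, such that two distinct points lie on exactly one line. One exists whenever $d-1$ is a prime power. Its incidence graph joins each point to the lines through it. This graph has simple eigenvalues $\pm d$, and eigenvalues $\pm r$ of multiplicity $K-1$ each. Hence its HL-index is $r$ and its energy per vertex is $e_d$.

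\begin{prop}[van Dam, Haemers and Koolen \cite{DHK}]\label{prop:DHK}
Let $G$ be $d$-regular with $d\ge3$. Then $\E(G)\le e_dN$, and equality holds precisely when $G$ is a disjoint union of incidence graphs of projective planes of order $d-1$.
\end{prop}

We use only the equality statement.

\subsection{The energy deficit and main results}

Define the \emph{energy deficit} $\df(G):=e_dN-\E(G)$, and set
\[
x_v:=\sqrt{\frac{\deg v}{d}},\qquad t_i:=|\lambda_i|-r,\qquad y_i:=\lambda_i^2-r^2=t_i(2r+t_i).
\]
The $y_i$ are the eigenvalues of $\Y:=\A^2-r^2\I$. For the incidence graph of a plane, every $x_v$ equals $1$ and all but two of the $t_i$ vanish. The next two theorems show that the deficit controls the deviation from both properties.

\begin{theorem}\label{th:deg}
Let $d\in\{3,4\}\cup[5,\infty)$. There is $\rho_d>0$ such that every graph with average degree at most $d$ satisfies
\[
\rho_d\sum_{v\in V}(x_v-1)^2\le 2\df(G).
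\]
For $d\ge75$ one may take $\rho_d=r-\frac12$.
\end{theorem}

Let $g(t):=t^2$ for $|t|\le1$ and $g(t):=1+\frac12\log|t|$ for $|t|\ge1$. Note that $0\le g(t)\le\min\{t^2,|t|\}$. Put $\zeta:=g(3d/4)/(3d/4)^2$.

\begin{theorem}\label{th:spec}
The inequality
\[
\sum_{i=1}^N g(t_i)\le\Theta\, r\df(G)+\zeta\sum_{i=1}^N t_i^2
\]
holds in each of the following cases:
\begin{itemize}
\item[(a)] $d\ge75$, $G$ has average degree at most $d$, and $\Theta=2.5$;
\item[(b)] $d\ge45$, $G$ has maximum degree at most $d$, and $\Theta=2.17$.
\end{itemize}
\end{theorem}

The argument has two parts.
\begin{itemize}
\item[\bf Phase 1.] For a plane, $\Y/K$ is the projection onto the eigenvectors of $\pm d$. In an arbitrary graph we weight the paths of length two so as to obtain a substitute that is still bounded by $\I$ (Lemma \ref{lem:paths}). Testing $\A^2$ against it reduces Theorems \ref{th:deg} and \ref{th:spec} to inequalities in one variable.
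\item[\bf Phase 2.] If $R(G)>r$, then half of the $t_i$ are positive with mean $O(r^{-2})$, and the others are typically $O(r^{-1/2})$. For integer $d$, this makes a nonzero integer smaller than $1$ in absolute value; the idea of this step is from \cite{AJZ}. For real $d$, we use the discriminant of an irreducible factor of the characteristic polynomial, in the spirit of Schur \cite{Schur}, to find an eigenvalue whose square is an integer.
\end{itemize}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorems \ref{th:deg} and \ref{th:energy}}

A \emph{2-path} is an ordered triple $(u,w,v)$ in which $u$ and $v$ are distinct neighbors of $w$.

\begin{lemma}\label{lem:paths}
Give each 2-path a weight satisfying
\[
0\le\varphi(u,w,v)=\varphi(v,w,u)\le\frac{d-1}{(\deg w-1)\,x_ux_v}.
\]
Let $\Phi$ be the matrix with zero diagonal and with $\Phi_{uv}=\sum_{w\in\Nb(u)\cap\Nb(v)}\varphi(u,w,v)$ for $u\ne v$. Then $\I+\Phi\preceq K\I$.
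\end{lemma}

\begin{proof}
Isolated vertices give zero rows, so we may assume that every $x_v$ is positive. For each $u$,
\[
\sum_v\Phi_{uv}x_v\le\sum_{w\in\Nb(u)}\frac{d-1}{x_u}=d(d-1)x_u .
\]
Hence the nonnegative symmetric matrix $\Phi$ has spectral radius at most $d(d-1)=K-1$.
\end{proof}

Two elementary inequalities will each be used twice. First, for $z_1,\dots,z_m\in[0,1/\tau]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:super}
m\sum_i z_i-\tau\Big(\sum_i z_i\Big)^2\ge m\sum_i(z_i-\tau z_i^2)\ge\sum_i(z_i-\tau z_i^2).
\end{equation}
Second, if $f_v$ and $f'_v$ are nonincreasing functions of $\deg v$, then
\begin{equation}\label{eq:rearr}
\sum_{w}f_w\sum_{u\in\Nb(w)}f'_u\le\sum_v(\deg v)f_vf'_v,
\end{equation}
because the difference of the two sides is $\sum_{\{u,w\}\in E}(f_u-f_w)(f'_u-f'_w)\ge0$.

For an integer $k\ge1$, write $x=\sqrt{k/d}$ and $j=(k-1)/(d-1)$, and define
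\[
b(k):=\frac1{\max\{j,2\tau\}},\qquad \gamma(k):=\frac{b(k)-\tau b(k)^2}{1-\tau}.
\]
The function $\gamma$ is positive, nonincreasing, and at most $1/(4\tau(1-\tau))$. Put
\[
C:=2e_d+\tau(1-\tau),\qquad \eta:=\frac{\tau(1-\tau)}{d-1},\qquad
\Psi(k):=Cx+\eta\Big(\frac d{\gamma(k)}+\frac{\gamma(k)}x-\frac{4dx}{1+x}\Big).
\]
The next lemma refines the known bound $\E(G)\le\sum_v\sqrt{\deg v}$ (see \cite{AJ}) for degrees near $d$.

\begin{lemma}\label{lem:local}
If $G$ has no isolated vertex, then $2\E(G)\le\sum_v\Psi(\deg v)$.
\end{lemma}

\begin{proof}
Let $|\A|=(\A^2)^{1/2}$. For a positive definite matrix $\X$, expanding the squared Frobenius norm of $|\A|\X^{1/2}-\X^{-1/2}$ gives the standard inequality
\begin{equation}\label{eq:var}
2\E(G)\le\tr(\A^2\X)+\tr(\X^{-1}).
\end{equation}
Write $b_w=b(\deg w)$ and $\gamma_w=\gamma(\deg w)$. The weights
\[
\varphi(u,w,v):=\frac{2b_w}{\sqrt{x_ux_v}\,(x_u+x_v)}\le\frac{b_w}{x_ux_v}
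\]
satisfy the hypothesis of Lemma \ref{lem:paths}. Let $\omega=1/(ds)$ and $\W=\omega(\I+\Phi)$. Since $\omega K=1-r/d$, we have $\I-\W\succeq\frac rd\I$. Therefore
\[
(\I-\W)^{-1}=\I+\W+\W^2(\I-\W)^{-1}\preceq\I+\W+\frac dr\W^2 .
\]
Take $\X=\Delta^{-1/2}(\I-\W)\Delta^{-1/2}$, where $\Delta=\mathrm{diag}(rx_v)$. Then
\begin{align*}
\tr(\A^2\X)&=\frac{d(1-\omega)}r\sum_vx_v-\frac\omega r\sum_{u\ne v}\frac{m_{uv}\Phi_{uv}}{\sqrt{x_ux_v}},\\
\tr(\X^{-1})&\le\big(r+r\omega+d\omega^2\big)\sum_vx_v+d\omega^2\sum_{u\ne v}\frac{x_u+x_v}2\,\Phi_{uv}^2,
\end{align*}
where the pairs $(u,v)$ are ordered. Using $d=r^2+1$ and $s=r^2+r+1$, the total coefficient of $\sum_vx_v$ is
\[
2r+\frac{r+1}s+\frac{r+1}{s^2}=2e_d+\frac{rd}{s^2}=C .
\]
Let $B_{uv}=\sum_{w\in\Nb(u)\cap\Nb(v)}b_w$ and $H(x,x')=2/\big(xx'(x+x')\big)$. Note that $d\omega^2=\tau\omega/r$ and $(1-\tau)\omega/r=\eta/d$. Thus \eqref{eq:var} and \eqref{eq:super} yield
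\begin{align}
2\E(G)&\le C\sum_vx_v-\frac\omega r\sum_{u\ne v}H(x_u,x_v)\big(m_{uv}B_{uv}-\tau B_{uv}^2\big)\notag\\
&\le C\sum_vx_v-\frac\eta d\sum_w\gamma_w\sum_{\substack{u,v\in\Nb(w)\\u\ne v}}H(x_u,x_v).\label{eq:pathsum}
\end{align}

The kernel $H$ is a Gram kernel: $H(x,x')=\langle\xi_x,\xi_{x'}\rangle$ in $L^2(0,\infty)$, where $\xi_x(z)=\sqrt2\,x^{-1}\exp(-xz)$. In particular $\|\xi_x\|^2=x^{-3}$. For $F_w=\sum_{u\in\Nb(w)}\xi_{x_u}$, expanding $\|\gamma_wF_w-d\xi_1\|^2\ge0$ gives
\[
\gamma_w\sum_{\substack{u,v\in\Nb(w)\\u\ne v}}H(x_u,x_v)
=\gamma_w\|F_w\|^2-\gamma_w\sum_{u\in\Nb(w)}x_u^{-3}
\ge2d\langle F_w,\xi_1\rangle-\frac{d^2}{\gamma_w}-\gamma_w\sum_{u\in\Nb(w)}x_u^{-3}.
\]
We sum this over $w$. We have
\[
\sum_w\langle F_w,\xi_1\rangle=\sum_v(\deg v)H(x_v,1)=\sum_v\frac{2dx_v}{1+x_v},
\qquad
\sum_w\gamma_w\sum_{u\in\Nb(w)}x_u^{-3}\le\sum_v\frac{d\gamma_v}{x_v},
\]
the latter by \eqref{eq:rearr}. Substituting into \eqref{eq:pathsum} proves the lemma.
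\end{proof}

It remains to place $\Psi$ below a linear function of the degree. Put
\[
\ell:=e_d+\tau(1-\tau)(1-1/r),\qquad\text{so that}\qquad 0<\ell<e_d+\tfrac14 .
\]

\begin{lemma}\label{lem:tangent}
Let $d\in\{3,4\}\cup[5,\infty)$. There is $\rho_d\in(0,r-\frac12]$ such that, for every integer $k\ge1$,
\[
\Psi(k)\le2e_d+\ell(x^2-1)-\rho_d(x-1)^2 .
\]
For $d\ge75$ one may take $\rho_d=r-\frac12$.
\end{lemma}

The proof is a calculation and is given in the Appendix.

\begin{proof}[Proof of Theorems \ref{th:deg} and \ref{th:energy}]
Isolated vertices contribute nothing to the energy, and at $x=0$ the right side in Lemma \ref{lem:tangent} equals $2e_d-\ell-\rho_d>0$. So Lemmas \ref{lem:local} and \ref{lem:tangent} give, for every graph,
\[
2\E(G)\le2e_dN+\ell\sum_v(x_v^2-1)-\rho_d\sum_v(x_v-1)^2 .
\]
If the average degree is at most $d$, then $\sum_v(x_v^2-1)\le0$. This proves Theorem \ref{th:deg}. In particular $\df(G)\ge0$, and $\df(G)=0$ forces $G$ to be $d$-regular. Proposition \ref{prop:DHK} now gives Theorem \ref{th:energy}.
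\end{proof}

\subsection{Proof of Theorem \ref{th:spec}}

Write $S_1=\sum_v(x_v^2-1)\le0$ and $S_2=\sum_v(x_v-1)^2$. Since $\sum_iy_i=N+dS_1$ and $\sum_it_i=N/s-\df(G)$, we have
\begin{equation}\label{eq:t2}
\sum_it_i^2=\sum_iy_i-2r\sum_it_i=(1-2\tau)N+dS_1+2r\df(G).
\end{equation}

To allow for large eigenvalues, we use the function
\[
h(y):=\max_{z\le1}\,(yz-\tau Kz^2),
\]
which equals $y^2/(4\tau K)$ for $y\le2\tau K$ and $y-\tau K$ for $y\ge2\tau K$. For $t\ge-r$, set $D(t):=t^2-(1-\frac rd)\,h\big(t(2r+t)\big)$. Since $\tau K=r(d-r)$, with $t_*:=\sqrt{2rd-r^2}-r$ we obtain
\begin{equation}\label{eq:D}
D(t)=\begin{cases}
t^2\Big(1-\dfrac{(2r+t)^2}{4rd}\Big),& -r\le t\le t_*,\\[3mm]
\dfrac rd\,(t-d+r)^2,& t\ge t_* .
\end{cases}
\end{equation}

The following inequality is also proved in the Appendix.

\begin{lemma}\label{lem:tangent2}
Let $d\ge75$ and $k\ge0$. Put $x=\sqrt{k/d}$, $\hat k=\max\{k,d/2\}$, $\psi=\sqrt{d/\hat k}$ and $\beta=(d-1)/(\hat k-1)$. Then
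\[
\Gamma(k):=2dk\psi-\frac{d^2}\beta-k\beta\psi^2-\tau(d-1)k\beta\psi^4
\]
satisfies
\[
\Gamma(k)\ge(1-\tau)d(d-1)+\tau d(2d-1)(x^2-1)-6.5\,d^2(x-1)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:D}
If $d\ge75$ and $G$ has average degree at most $d$, then $\sum_iD(t_i)\le2.168\,r\df(G)$.
\end{lemma}

\begin{proof}
Let $\psi_v$ and $\beta_v$ be the values of $\psi$ and $\beta$ at $k=\deg v$. Both are nonincreasing in the degree. The weights $\varphi(u,w,v):=\beta_w\psi_u\psi_v$ satisfy the hypothesis of Lemma \ref{lem:paths}, so $\Z:=(\I+\Phi)/K\preceq\I$. They are also less than $1/\tau$, since $\psi^2\le2$, $\beta\le2.03$ and $\tau\le0.103$.

In an orthonormal eigenbasis of $\Y$, the diagonal entries $z_i$ of $\Z$ satisfy $z_i\le1$ and $\sum_iz_i^2\le\tr\Z^2$. Hence
\begin{align}
K\sum_ih(y_i)&\ge K\tr(\Y\Z)-\tau K^2\tr\Z^2\notag\\
&=\sum_v(\deg v-r^2-\tau)+\sum_{u\ne v}\big(m_{uv}\Phi_{uv}-\tau\Phi_{uv}^2\big)\notag\\
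&\ge(1-\tau)N+dS_1+\sum_{\text{2-paths}}(\varphi-\tau\varphi^2),\label{eq:h}
\end{align}
where the last step is \eqref{eq:super}. Let $P_w=\sum_{u\in\Nb(w)}\psi_u$. From $\beta_wP_w^2\ge2dP_w-d^2/\beta_w$ and \eqref{eq:rearr},
\[
\sum_{\text{2-paths}}\varphi=\sum_w\beta_w\Big(P_w^2-\sum_{u\in\Nb(w)}\psi_u^2\Big)
\ge\sum_v\Big(2d(\deg v)\psi_v-\frac{d^2}{\beta_v}-(\deg v)\beta_v\psi_v^2\Big).
\]
From $2\psi_u^2\psi_v^2\le\psi_u^4+\psi_v^4$, the bound $\beta_w(\deg w-1)\le d-1$, and \eqref{eq:rearr},
\[
\sum_{\text{2-paths}}\varphi^2\le(d-1)\sum_w\beta_w\sum_{u\in\Nb(w)}\psi_u^4\le(d-1)\sum_v(\deg v)\beta_v\psi_v^4 .
\]
So the last sum in \eqref{eq:h} is at least $\sum_v\Gamma(\deg v)$. Apply Lemma \ref{lem:tangent2}. As $d+\tau d(2d-1)\le K$ and $S_1\le0$, we get
\[
\sum_ih(y_i)\ge(1-\tau)N+S_1-6.5\,\frac{d^2}KS_2 .
\]
Multiply this by $1-r/d$ and subtract it from \eqref{eq:t2}. The terms in $N$ cancel, because $(1-r/d)(1-\tau)=1-2\tau$, and $S_1$ is left with a positive coefficient. Theorem \ref{th:deg} then gives
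\[
\sum_iD(t_i)\le2r\df(G)+6.5\,\frac dsS_2\le2r\Big(1+\frac{6.5\,d}{sr(r-\frac12)}\Big)\df(G).
\]
The last fraction decreases with $d$, since $sr/d=r+r^2/d$ increases. At $d=75$ it is less than $0.084$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
For $M>(2r+1)^2$, let
\[
D_M(t):=t^2\Big(1-\frac{(2r+t)^2}M\Big),\qquad c_M:=1-\frac{(2r+1)^2}M .
\]
We first observe that
\begin{equation}\label{eq:DM}
\text{if $T\ge1$ and $D_M(T)\ge T$, then $D_M(t)\ge c_M\,g(t)$ for $-r\le t\le T$.}
\end{equation}
Indeed, $D_M(t)\ge c_Mt^2$ on $[-r,1]$. On $[1,T]$, the function $D_M(t)/t$ is concave and is at least $c_M$ at both ends, so $D_M(t)\ge c_Mt$. We also note that $g(t)\le\zeta t^2$ for $t\ge3d/4$.

\smallskip
(a) Here $8\le r\le d/8$. Take $M=4rd$. Then $c_M$ increases with $d$, and $c_M\ge0.871$. We have $t_*\ge(\sqrt{15}-1)r>4$ and $(2r+t_*)^2\le2rd+2r\sqrt{2rd}\le3rd$. Thus $D_M(t_*)\ge t_*^2/4\ge t_*$, and \eqref{eq:DM} applies with $T=t_*$. For $t_*\le t\le3d/4$, formula \eqref{eq:D} gives
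\[
D(t)\ge\frac rd\Big(\frac d8\Big)^2\ge\frac d8\ge1+\frac12\log d\ge g(t).
\]
Also $D(t)\ge0$ for larger $t$. Hence $g(t)\le D(t)/0.871+\zeta t^2$ for all $t\ge-r$. The claim follows from Lemma \ref{lem:D}, since $2.168/0.871<2.5$.

\smallskip
(b) Take $M=s^2$, so that $D_M(t_i)=t_i^2-y_i^2/s^2$. Up to a constant factor this is the quartic of \cite{AJZ}, and we repeat the fourth moment estimate of \cite{DHK,AJZ}. By $m_{uv}^2\ge m_{uv}$ and convexity,
\[
\sum_iy_i^2\ge\sum_v\big((\deg v-r^2)^2+\deg v\,(\deg v-1)\big)\ge KN+(2d+1)dS_1 .
\]
Since $K/s^2=1-2\tau$ and $2d+1\le s^2$, identity \eqref{eq:t2} gives $\sum_iD_M(t_i)\le2r\df(G)$. The degree bound gives $t_i\le d-r$, so every $D_M(t_i)$ is nonnegative.

For $d\ge45$ we have $c_M\ge0.923$ and $(2r+3d/4)/s\le0.92$. Thus \eqref{eq:DM} applies with $T=3d/4$, and $g(t_i)\le D_M(t_i)/0.923+\zeta t_i^2$ for all $i$. Finally, $2/0.923<2.17$.
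\end{proof}

\subsection{Proof of Theorem \ref{th:median}}

We begin with a setting that will also serve for Theorem \ref{th:real}. Suppose that $d\ge5$, that $G$ has average degree at most $d$, and that $R(G)>r$. For one choice of sign, at least half of the eigenvalues $\theta_i=\pm\lambda_i$ of $\pm\A$ exceed $r$. Let $J=\{i:\theta_i>r\}$, so that $|J|\ge N/2$, and write $\E(G)=(r+\delta)N$. Since $\tr\A=0$, the positive $\theta_i$ add up to $\E(G)/2$. Hence
\begin{equation}\label{eq:J}
\sum_{i\in J}t_i+\sum_{0<\theta_i\le r}\theta_i=\frac{\E(G)}2-r|J|\le\frac{\delta N}2 .
\end{equation}
Together with Theorem \ref{th:energy} and \eqref{eq:t2}, this shows that
\begin{equation}\label{eq:delta}
0<\delta\le\frac1s,\qquad \df(G)=\Big(\frac1s-\delta\Big)N,\qquad \sum_it_i=\delta N,\qquad\sum_it_i^2\le N .
\end{equation}

Now let $d$ and $G$ be as in Theorem \ref{th:median}, and let $\Theta$ be the corresponding constant in Theorem \ref{th:spec}. The matrix $\Y$ has integer entries. The product of its nonzero eigenvalues is, up to sign, a nonzero coefficient of its characteristic polynomial. Therefore
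\begin{equation}\label{eq:int}
\sum_{t_i\ne0}\log|y_i|\ge0 .
\end{equation}
Put
\[
\nu:=\frac2{3s},\qquad\sigma:=\sqrt{\frac{2\Theta r}{3s}},\qquad\kappa:=4r^2\nu\sigma=\sqrt{\frac{128\,\Theta r^5}{27s^3}} .
\]
In our range of $d$, we have $\sigma^2\le\frac14$ and $2r\nu<1<5<2r\sigma$.

For $t_i\neq0$ we have $\log|y_i|\le\log|2rt_i|+t_i/(2r)$. We bound the first term by
\begin{align*}
\log(2rt_i)&\le\log(2r\nu)-1+\frac{t_i}\nu&&\text{for }i\in J,\\
\log|2rt_i|&\le\log(2r\sigma)-\frac12+\frac{g(t_i)}{2\sigma^2}&&\text{for }i\notin J .
\end{align*}
The first bound, and the second for $|t_i|\le1$, are instances of $\log z\le z-1$. The second persists for $|t_i|>1$ because $4\sigma^2\le1$. Its right side is positive at $t_i=0$, so the indices omitted from \eqref{eq:int} may be included in the upper bound.

Now sum over all $i$. We use $|J|\ge N/2$, the inequality $\log(2r\nu)-1<\log(2r\sigma)-\frac12$, the estimates \eqref{eq:J} and \eqref{eq:delta}, and Theorem \ref{th:spec}. The result is
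\begin{equation}\label{eq:final}
0\le\log\kappa-\frac32+\frac\delta\nu+\frac{\Theta r(1/s-\delta)+\zeta}{\sigma^2}+\frac\delta r
=\log\kappa+\frac\zeta{\sigma^2}+\frac\delta r
\le\log\kappa+\frac\zeta{\sigma^2}+\frac1{rs}.
\end{equation}
For fixed $\Theta$, each of the last three terms decreases with $d\ge45$. For $\kappa$, this follows from $5s<3r(2r+1)$. The term $\zeta/\sigma^2$ is a constant multiple of the product of the decreasing functions $g(3d/4)/d$ and $s/(dr)$. At the two endpoints we have the following upper bounds:
\[
\begin{array}{cc|ccc}
d&\Theta&\log\kappa&\zeta/\sigma^2&1/(rs)\\\hline
75&2.5&-0.022&0.006&0.002\\
45&2.17&-0.020&0.014&0.003
\end{array}
\]
Both rows have a negative sum, which contradicts \eqref{eq:final}. Hence $R(G)\le r$. Incidence graphs of planes attain this value, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{th:real}}

We first give the counterexample. The Cartesian product $K_3\,\square\,K_3$ is $4$-regular, with eigenvalues $4,1,-2$ of multiplicities $1,4,4$. The product $K_4\,\square\,K_4$ is $6$-regular, with eigenvalues $6,2,-2$ of multiplicities $1,6,9$. Take two disjoint copies of the former and one of the latter. The union has $34$ vertices and average degree $168/34=84/17$. Its least eigenvalue $-2$ has multiplicity $17$, so $\lambda_{18}=-2$. Its HL-index is therefore $2$, which exceeds $\sqrt{d-1}$ for $84/17\le d<5$.

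For the positive statement, define
\[
w(\theta):=\begin{cases}r^2(\theta-r),&\theta>r,\\ r\,g(\theta+r),&\theta\le r.\end{cases}
\]
For a polynomial $p$ with only real roots, let $a(p)$ be the number of roots greater than $r$, let $b(p)$ be the number of other roots, and let $w(p)$ be the sum of $w$ over all roots.

\begin{lemma}\label{lem:factor}
Let $d\ge75$, and suppose that \eqref{eq:conj} fails. Then there is a monic irreducible $p\in\mathbb Z[X]$ of some degree $n\ge1$, with only real roots, such that $b(p)-a(p)\le n/100$ and $w(p)\le808n$.
\end{lemma}

\begin{proof}
We use the setting of \eqref{eq:J} and \eqref{eq:delta}. Theorem \ref{th:spec} gives $r\sum_ig(t_i)\le3N$. We estimate $\sum_iw(\theta_i)$ in three parts.
\begin{itemize}
\item By \eqref{eq:J}, the $\theta_i>r$ contribute at most $r^2\delta N/2\le N/2$.
\item By \eqref{eq:J}, at most $\delta N/r$ of the $\theta_i$ lie in $(r/2,r]$. Each has weight at most $2r^2$, so together they contribute at most $N$.
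\item If $\theta_i\le0$, then $|\theta_i+r|=|t_i|$. If $0<\theta_i\le r/2$, then $|t_i|\ge1$ and $\theta_i+r\le3|t_i|$. In both cases $w(\theta_i)\le2r\,g(t_i)$, so these contribute at most $6N$.
\end{itemize}
Thus $\sum_iw(\theta_i)\le8N$. Let $p$ range over the monic irreducible factors of the characteristic polynomial of $\pm\A$, with multiplicity. Since $|J|\ge N/2$,
\[
\sum_p\Big(w(p)+800\big(b(p)-a(p)\big)\Big)\le8\sum_p\deg p .
\]
Some factor therefore has $w(p)+800(b(p)-a(p))\le8\deg p$, and it has the required properties.
\end{proof}

We shall use Mordell's theorem that for each integer $m\ne0$, the equation $U^2=V^3+m$ has only finitely many integer solutions \cite{Mordell}. All implied constants below are absolute.

\begin{lemma}\label{lem:arith}
If $r$ is sufficiently large, then every polynomial as in Lemma \ref{lem:factor} has a root $\sqrt q$ with $q\in\mathbb Z$ and $r<\sqrt q\le r+O(r^{-2})$.
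\end{lemma}

\begin{proof}
Write $a=a(p)$ and $b=b(p)$. Call a root $\theta$ \emph{high} if $\theta>r$ and \emph{low} otherwise. Put $\mu(\theta)=1+r^2(\theta-r)$ for high roots and $\mu(\theta)=1+\sqrt r\,|\theta+r|$ for low roots. Then $\log\mu(\theta)\le1+w(\theta)$. This is immediate unless $\theta$ is low with $|\theta+r|>1$, and in that case
\[
\log\mu(\theta)\le\log(2\sqrt r)+\log|\theta+r|\le w(\theta).
\]

For two roots $\theta,\theta'$, the ratio $|\theta-\theta'|/(\mu(\theta)\mu(\theta'))$ is at most $r^{-2}$ if both are high, at most $r^{-1/2}$ if both are low, and at most $2r$ otherwise. Multiply these bounds over all ordered pairs of distinct roots. The discriminant of $p$ is a positive integer, so
\begin{equation}\label{eq:disc}
1\le\operatorname{disc}(p)\le r^{L}\exp\big(O(n^2)\big),
\end{equation}
where $L$ is the integer
\[
L=2ab-2a(a-1)-\tfrac12b(b-1)=2a+\tfrac12b-\tfrac12(2a-b)^2 .
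\]
Since $b-a\le n/100$, we have $2a-b\ge0.48n$, and so $L\le2n-n^2/9$. If $n\ge20$, then $L\le-n^2/90$, which contradicts \eqref{eq:disc} for large $r$.

Hence $n<20$, and consequently $b\le a$. With $n$ bounded, \eqref{eq:disc} also forces $L\ge0$. Writing $b=a-j$, this reads $(a+j)^2\le5a-j$. So either $a=b$, or $(a,b)$ is $(1,0)$ or $(2,1)$. Moreover $w(p)=O(1)$. Thus the high roots have the form $r+u_i$ with $0<u_i=O(r^{-2})$, and the low roots have the form $-r+v_i$ with $v_i=O(r^{-1/2})$.

\smallskip
\emph{Case $(a,b)=(1,0)$.} The root is an integer, and we let $q$ be its square.

\smallskip
\emph{Case $a=b$.} The sum of the roots is the integer $\sum_i u_i+\sum_i v_i=O(r^{-1/2})$, so it vanishes. The sum of the squares of the roots is therefore the integer
\[
T=nr^2+4r\sum_iu_i+\sum_iu_i^2+\sum_iv_i^2=nr^2+O(r^{-1}).
\]
It follows that $n\theta^2-T$ is $O(r^{-1})$ at each high root and $O(r^{1/2})$ at each low root. The integer $\prod_\theta(n\theta^2-T)$ is then $O(r^{-a/2})$, so it vanishes too. Thus the square of some root is rational, and hence is an integer $q$. By irreducibility $p=X^2-q$, and its high root is $\sqrt q$.

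\smallskip
\emph{Case $(a,b)=(2,1)$.} Here $L=0$, so $1\le\operatorname{disc}(p)\le O(1)$. Write $p=X^3+c_1X^2+c_2X+c_3$, and put $P=c_1^2-3c_2$ and $Q=2c_1^3-9c_1c_2+27c_3$. The identity $4P^3-Q^2=27\operatorname{disc}(p)$ gives
\[
(4Q)^2=(4P)^3-432\operatorname{disc}(p).
\]
By Mordell's theorem, $P$ is bounded. But $P$ is half the sum of the three squared differences of the roots, so $P\ge r^2$. This case therefore does not occur for large $r$.
\end{proof}

By Lemmas \ref{lem:factor} and \ref{lem:arith}, there are constants $d_0$ and $C_1$ with the following property. If $d\ge d_0$ and \eqref{eq:conj} fails, then the integer $q+1$ lies in $(d,\,d+C_1/\sqrt d\,]$. Take $C_0=\max\{C_1,\sqrt{d_0}\}$. For $d<d_0$, the interval in Theorem \ref{th:real} has length at least $1$ and so contains an integer. This proves the theorem. \qed

\section{Discussions and open problems}\label{sec:discuss}

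\begin{itemize}
\item We have not settled Mohar's conjecture in full. Of the $64$ values of $d$ left open in \cite{AJZ}, Theorem \ref{th:median} removes $28$. The remaining ones are the $36$ integers $4\le d\le44$ other than $5,10,17,26,37$. For small $d$ the constant $\kappa$ in \eqref{eq:final} exceeds $1$, so our argument gives no contradiction.

\item Unlike Theorem \ref{th:energy}, Theorem \ref{th:median} does not classify the extremal graphs. For $d=5$ the planes are not the only ones: the graph $K_3\,\square\,K_4$, which appears in \cite{AJZ} as a Cayley graph of $\mathbb Z/12\mathbb Z$, has HL-index $2$. The counterexample in Theorem \ref{th:real} combines two other graphs from the same family.

\item Applying Theorem \ref{th:energy} to bipartite graphs gives a statement about matrices. For $d$ as in that theorem, an $n\times n$ zero-one matrix with at most $dn$ ones has trace norm at most $e_dn$. Up to permutations of rows and columns, equality holds exactly for direct sums of incidence matrices of projective planes of order $d-1$.

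\item Some lower bound on $d$ is needed in Theorem \ref{th:energy}. A disjoint union of edges and triangles with average degree $d\in(1,2)$ has energy per vertex $(d+2)/3$. This exceeds $r+1/s$ by $r^2(r-1)^2/(3s)$.
\end{itemize}

We close with two questions.

\begin{ques}
Does \eqref{eq:conj} hold for all sufficiently large real $d$, with equality only for disjoint unions of incidence graphs of projective planes?
\end{ques}

\begin{ques}
Does the inequality of Theorem \ref{th:energy} hold for every real $d\ge2$? In particular, does every graph satisfy $\E(G)\le\frac23(|V|+|E|)$? Edges, triangles and hexagons give equality in the latter.
\end{ques}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Let $\alpha=(d-r)/(d-1)\in(0,1)$ and $\gamma=\gamma(k)$. Define
\begin{gather*}
R_1:=2+\frac{x^2-1}2-\frac{4x}{1+x}=\Big(\frac12+\frac1{1+x}\Big)(x-1)^2,\\
R_2:=\frac1\gamma-1-\alpha(x^2-1),\qquad
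R_3:=\frac\gamma x-1+\Big(\alpha+\frac12\Big)(x^2-1).
\end{gather*}
We have $x=1+\frac12(x^2-1)-\frac12(x-1)^2$ and $\ell=\frac C2+\eta\big((d-1)\alpha-\frac{d+1}2\big)$. Hence
\begin{equation}\label{eq:expand}
\Psi(k)=2e_d+\ell(x^2-1)-\frac C2(x-1)^2+\eta\,(dR_1+dR_2+R_3).
\end{equation}

\emph{The term $R_2$.} Using $j-1=\frac d{r^2}(x^2-1)$, we find
\[
R_2=\frac{\tau^2(j-1)^2}{(1-\tau)(j-\tau)}\quad(j\ge2\tau),\qquad
R_2=\frac{1-2\tau}{1-\tau}(1-j)-(1-2\tau)^2\quad(j\le2\tau).
\]
In both cases $0\le R_2\le(j-1)^2/(4(1-\tau)^2)$. For $x\ge1$ we also have $j-\tau\ge(1-\tau)j\ge(1-\tau)x^2$. These facts give
\begin{equation}\label{eq:R2}
R_2\le\frac{s^2(1+x)^2}{4r^4}(x-1)^2\quad(x\le1),\qquad R_2\le\frac4{r^2}(x-1)^2\quad(x\ge1).
\end{equation}
It follows that $R_1+R_2\le(1+s^2/r^4)(x-1)^2$ for all $x$. For $x\ge1$ this uses $2r\le s$. For $x\le1$, the sum of the two coefficients of $(x-1)^2$ is convex in $x$, so it suffices to check $x=0$ and $x=1$.

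\emph{The term $R_3$.} Since $R_2\ge0$, convexity gives $\gamma\le1/(1-\alpha+\alpha x^2)\le1-\alpha+\alpha x^{-2}$. Therefore
\begin{equation}\label{eq:R3}
R_3\le\Big[(1-\alpha)\Big(\frac12+\frac1x\Big)+\alpha\Big(\frac32+\frac3x+\frac2{x^2}+\frac1{x^3}\Big)\Big](x-1)^2 .
\end{equation}
For $x\ge3/5$ the bracket is at most $17$. For $x\le3/5$ we use instead $x\ge d^{-1/2}$ and $\eta\gamma\le1/(4r^2)$, which give
\[
\eta R_3\le\frac{\eta\gamma}x\le\frac{\sqrt d}{4r^2}\le\frac{25\sqrt d}{16r^2}(x-1)^2 .
\]

\emph{The case $d\ge5$.} By the above, the last term of \eqref{eq:expand} is at most $T_d(x-1)^2$, where
\[
T_d=\eta d\Big(1+\frac{s^2}{r^4}\Big)+\max\Big\{17\eta,\ \frac{25\sqrt d}{16r^2}\Big\}.
\]
Each of $\eta$, $\eta d$, $s/r^2$ and $\sqrt d/r^2$ decreases with $d$. We have $T_5<1.92$ and $T_{75}<0.5$. As $C/2>r$, we may take $\rho_d=r-1.92>0$ for $d\ge5$, and $\rho_d=r-\frac12$ for $d\ge75$.

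\emph{The cases $d=3,4$.} For $k\ge d$, by \eqref{eq:R2} and \eqref{eq:R3}, the last term of \eqref{eq:expand} is at most
\[
\eta\Big(d+\frac{4d}{d-1}+\frac32+6\alpha\Big)(x-1)^2 .
\]
For $d=3$ this coefficient is below $1.67$, while $C/2>1.74$. For $d=4$ it is below $1.09$, while $C/2>2$. Five pairs with $k<d$ remain, and their values to three decimal places are as follows:
\[
\begin{array}{c|ccccc}
(d,k)&(3,1)&(3,2)&(4,1)&(4,2)&(4,3)\\\hline
\Psi(k)&2.043&2.707&2.041&2.734&3.297\\
2e_d+\ell(x^2-1)&2.145&2.713&2.316&2.815&3.314
\end{array}
\]
All five inequalities are strict, so a sufficiently small $\rho_d>0$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent2}]
Let $\Lambda=(1-\tau)d(d-1)+\tau d(2d-1)(x^2-1)$, and recall that $\tau\le0.103$. We must show that $\Lambda-\Gamma(k)\le6.5\,d^2(x-1)^2$.

Suppose first that $k\ge d/2$. Put $\vartheta=d/(d-1)\le1.014$ and $j=(k-1)/(d-1)=1+\vartheta(x^2-1)$. Then
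\[
\Gamma(k)=2d^2x-d^2j-\frac dj-\frac{\tau d(d-1)}{jx^2},
\]
and direct expansion gives
\[
\Lambda-\Gamma(k)=\Big[d^2+\frac{d\vartheta^2(1+x)^2}j+\tau d(d-1)(1+x)^2\Big(\frac{\vartheta^2}j+\frac1{x^2}+\frac\vartheta{jx^2}\Big)\Big](x-1)^2 .
\]
Here $x^2\ge\frac12$, $j\ge0.98x^2$ and $(1+x)^2\le5.83x^2$. So the bracket is at most $d^2+6.2d+24.1\tau d^2\le4d^2$.

Now suppose that $k<d/2$. Then $\psi=\sqrt2$ and $2\le\beta\le2.03$, so
\[
\frac{\Gamma(k)}{d^2}\ge\Big(2\sqrt2-\frac{2\beta}d-4\tau\beta\Big)x^2-\frac12\ge1.93x^2-\frac12 .
\]
Since $\Lambda\le d^2$, it suffices to show that $1.5-1.93x^2\le6.5(1-x)^2$, that is, $8.43x^2-13x+5\ge0$. This quadratic decreases on $[0,1/\sqrt2]$ and exceeds $0.02$ at $x=1/\sqrt2$.
\end{proof}

\end{document}
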